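\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\REP}{\textsc{Replay}}
\newcommand{\MTLM}{\textsc{Mtlm}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dist}{\operatorname{dist}}

\title{Replay beats waiting:\\ Improved bounds for deterministic file migration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm for online file migration whose competitive ratio tends to $3.9032\ldots$ as the file size $D$ grows. This improves on the 4-competitive algorithm of Bienkowski, Byrka and Mucha. Our algorithm uses phases of fixed length, but it does not wait at one point during a phase. Instead, it follows a trajectory fitted to a slowed-down copy of the previous phase. We also prove a lower bound of $3.734-O(1/D)$ for all deterministic algorithms. The previous lower bound for large files was $3+7.4\cdot 10^{-6}$.
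\end{abstract}

\section{Introduction}

Suppose that the processors of a network share one large file, which is kept at a single processor at any time. Reading a small piece of the file from far away is costly, and relocating the whole file is much more costly. In the \emph{file migration} (or \emph{page migration}) problem of Black and Sleator~\cite{BS}, we must decide when and where to relocate the file without knowing the future accesses.

\subsection{The Model}

We are given a metric space $(\mathcal X,d)$, an integer file size $D\ge1$, and an initial position of the file. In each step, a request appears at a point $r\in\mathcal X$. An algorithm whose file is at $x$ pays $d(x,r)$ to serve it. It may then move the file to any point $x'$, paying $D\cdot d(x,x')$.

An online algorithm \ALG{} is \emph{$c$-competitive} if its cost on every input is at most $c$ times the cost of an optimal offline algorithm \OPT{}, plus a constant that does not depend on the input.

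\subsection{Previous Work}

Black and Sleator~\cite{BS} showed that the optimal deterministic ratio is 3 on trees and uniform metrics, and conjectured the same for all metrics. For general metrics, Awerbuch, Bartal and Fiat~\cite{ABF} obtained ratio 7. The algorithm \MTLM{} of Bartal, Charikar and Indyk~\cite{BCI} reduced it to $4.086$. Bienkowski, Byrka and Mucha~\cite{BBM} reached 4 (for $D$ divisible by 4) by choosing between two phase lengths on the fly. All three algorithms keep the file still during a phase and move it once, at the end.

The conjecture is false. Matsubayashi~\cite{M15} proved a lower bound of $3+7.4\cdot10^{-6}$ for every $D$. For $D=1$, the optimal ratio lies between $3.1639$ and $2+\sqrt2$~\cite{M08}. For large $D$, substantially better lower bounds were known only in restricted settings. Algorithms that move once per phase of fixed length cannot beat $3.847$~\cite{BCI}, and they cannot beat $4.086$ if the adversary may also rebuild the graph between phases~\cite{BBM}.

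To our knowledge, $3+7.4\cdot10^{-6}$ and $4$ have remained the best general bounds.

\subsection{Our Contribution}

We improve both bounds. Let $R_1\approx3.9032$ be the largest root of $R^3-5R^2+3R+5$.

\begin{theorem}\label{thm:upper}
For every $D\ge1$, there is a deterministic algorithm for file migration that is $\min\{4,\,R_1+1/D\}$-competitive on every metric space. For every $D\ge6$, a ratio strictly below $4$ is attained.
\end{theorem}

The algorithm, presented in Section~\ref{sec:upper}, generalizes the rule of \MTLM{}: it optimizes a whole trajectory instead of a single point. As in~\cite{BCI,BBM}, the analysis compares the minimizer with the positions of \OPT{} and adds up triangle inequalities. The lower bounds for fixed phase lengths do not apply, because our algorithm moves during a phase.

\begin{theorem}\label{thm:lower}
For every $D\ge100$, there is a finite metric space on which every deterministic algorithm has competitive ratio at least $3.734-O(1/D)$.
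\end{theorem}

Theorem~\ref{thm:lower} assumes nothing about the algorithm, and the graph is fixed in advance. It also shows that large files are strictly harder than files of size~1. The proof, in Section~\ref{sec:lower}, builds on the bipartite play of~\cite{BBM}, from which we also borrow the language of plays and gains. Its basic form gives $2+\sqrt3\approx3.7321$. A refinement then shows that this natural constant is not the optimal ratio.

We do not determine the optimal ratio. For $D\to\infty$, the two theorems place it between $3.734$ and $3.904$.

\subsection{Other Related Work}

Randomization helps. Westbrook~\cite{W} achieved ratio 3 against adaptive online adversaries, and a ratio tending to $2.618$ against oblivious ones. Better bounds are known for special spaces~\cite{CLRW,KM}, and the variant that permits copies of the file is studied in~\cite{ABF,BFR}.

Optimizing a trajectory over a window of time is standard in online optimization with predictions; see, e.g., the fixed horizon control of Lin, Goel and Wierman~\cite{LGW}. There the window contains future costs, whereas ours contains past requests.

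\section{Algorithm Replay}\label{sec:upper}

The analysis of \MTLM{} is tight when \OPT{} moves in the middle of a phase, since then no single point represents the phase well. We therefore summarize a phase by a trajectory, and follow this trajectory during the next phase.

Let $n$ be the phase length. In the next phase, the distance between our file and that of \OPT{} is charged $n$ times for serving requests, and $D$ more times for the jump to the next trajectory. To prepay these charges evenly, we stretch the $n$ known requests over $n+D$ units of time.

\subsection{Notation}

Let $w=(n+D)/n$. A \emph{plan} is a sequence $x=(x_1,\dots,x_n)$ of points, and its length is $\len(x)=\sum_{i<n}d(x_i,x_{i+1})$. Given a plan $x$ and the requests $r_1,\dots,r_n$ of a phase, we define for real $u\in(0,n+D]$
\[
x(u)=x_{\min\{\lceil u\rceil,n\}},\qquad r(u)=r_{\lceil u/w\rceil}.
\]
Thus $x(u)$ runs through the plan at unit speed and then rests at $x_n$ for time $D$, while $r(u)$ spends time $w$ at each request. All integrals below are over $(0,n+D]$.

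\subsection{Algorithm Definition}

\REP{} splits the input into phases of $n$ requests. It enters each phase with a plan $p$ and serves the $i$-th request of the phase from $p_i$. The first plan stays at the initial position.

After serving the last request of the phase, \REP{} computes a plan $x$ that minimizes
\[
F(x)=D\cdot d(p_n,x_1)+D\cdot\len(x)+\int d(x(u),r(u))\,du .
\]
It moves the file to $x_1$ and uses $x$ as the plan for the next phase.

In a finite space, dynamic programming finds $x$ in time $O(n|\mathcal X|^2)$. In an infinite space the minimum may not be attained. We then allow an error of $2^{-k}$ in phase $k$, which adds at most 1 to the final bound.

\subsection{Analysis: Preliminaries}

Fix a phase. Let $o_0$ be the position of \OPT{} at its beginning, and $o_k$ the position after its $k$-th step. Put
\[
g_k=d(o_{k-1},r_k),\qquad \delta_j=d(o_{j-1},o_j),
\]
so that \OPT{} pays $\sum_k g_k+D\sum_j\delta_j$ in the phase. All sums range from $1$ to $n$.

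We first bound $F$ by testing it on a slowed-down copy of the trajectory of \OPT{}.

\begin{lemma}\label{lem:plan}
There is a plan $y$ with
\[
F(y)\le D\cdot d(p_n,o_0)+w\sum_k g_k+\sum_j\bigl(D+\min\{\lceil jw\rceil,n\}-jw\bigr)\,\delta_j .
\]
\end{lemma}

\begin{proof}
Let $y_i=o_{\lfloor(i-1)/w\rfloor}$; in particular, $y_1=o_0$. Call an index $j$ \emph{early} if $\lceil jw\rceil<n$, and \emph{late} otherwise.

Write $y(u)=o_{a(u)}$ and $r(u)=r_{b(u)+1}$, where $a(u)=\lfloor(\min\{\lceil u\rceil,n\}-1)/w\rfloor$ and $b(u)=\lceil u/w\rceil-1$. For $j\ge1$,
\[
a(u)\ge j\iff j\text{ is early and }u>\lceil jw\rceil,
\qquad\quad
b(u)\ge j\iff u>jw .
\]
Hence $a(u)\le b(u)$, and the triangle inequality gives
\[
\len(y)\le\sum_{j\text{ early}}\delta_j,
\qquad
d(y(u),r(u))\le g_{b(u)+1}+\sum_{a(u)<j\le b(u)}\delta_j .
\]
We integrate the second bound. Each $g_k$ receives weight $w$. An early $\delta_j$ receives weight $\lceil jw\rceil-jw$, and a further $D$ from $D\cdot\len(y)$. A late $\delta_j$ receives weight $n+D-jw$. These are the claimed coefficients.
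\end{proof}

For a plan $p$ and a position $o$ of \OPT{}, we define the potential
\[
\Phi(p,o)=D\cdot\len(p)+\int d(p(u),o)\,du
=D\cdot\len(p)+\sum_k d(p_k,o)+D\cdot d(p_n,o).
\]

\subsection{Analysis: Proof for a Single Phase}

Let $\mu=\max_{1\le j\le n}\min\{\lceil jD/n\rceil,\,n-j\}$.

\begin{lemma}\label{lem:phase}
Suppose that \REP{} pays $C$ in a phase, entering it with plan $p$ and leaving it with plan $x$. Then
\[
C+\Phi(x,o_n)\le\Phi(p,o_0)+\Bigl(3+\frac{2D}{n}\Bigr)\sum_k g_k+(n+D+\mu)\sum_j\delta_j .
\]
\end{lemma}

\begin{proof}
We have $C=\sum_k d(p_k,r_k)+D\cdot\len(p)+D\cdot d(p_n,x_1)$. Using $d(x(u),o_n)\le d(x(u),r(u))+d(r(u),o_n)$ inside $\Phi(x,o_n)$, we obtain
\begin{equation}\label{eq:split}
C+\Phi(x,o_n)\le D\cdot\len(p)+\sum_k d(p_k,r_k)+w\sum_k d(r_k,o_n)+F(x).
\end{equation}
We bound the two sums by routing along the trajectory of \OPT{}. Since $d(p_k,r_k)\le d(p_k,o_0)+\sum_{j<k}\delta_j+g_k$ and $d(r_k,o_n)\le g_k+\sum_{j\ge k}\delta_j$,
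\begin{align*}
\sum_k d(p_k,r_k)&\le\sum_k d(p_k,o_0)+\sum_k g_k+\sum_j(n-j)\,\delta_j,\\
w\sum_k d(r_k,o_n)&\le w\sum_k g_k+\sum_j jw\,\delta_j .
\end{align*}
As $x$ minimizes $F$, Lemma~\ref{lem:plan} bounds $F(x)$.

Now substitute these three bounds into~\eqref{eq:split}. The terms involving $p$ add up to $\Phi(p,o_0)$. The coefficient of $g_k$ is $1+2w=3+2D/n$. As $\lceil jw\rceil=j+\lceil jD/n\rceil$, the coefficient of $\delta_j$ is
\[
(n-j)+D+\min\{\lceil jw\rceil,n\}=n+D+\min\{\lceil jD/n\rceil,\,n-j\}\le n+D+\mu. \qedhere
\]
\end{proof}

\subsection{Analysis: Choosing the Phase Length}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We complete the last phase by adding requests at the final position of \OPT{}. This is free for \OPT{} and does not decrease the cost of \REP{}. The potential is initially zero and never negative. Summing Lemma~\ref{lem:phase} over all phases thus shows that \REP{} has ratio at most
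\begin{equation}\label{eq:ratio}
\max\Bigl\{3+\frac{2D}{n},\ 1+\frac{n+\mu}{D}\Bigr\}.
\end{equation}
If $j$ attains the maximum in the definition of $\mu$, then $\mu-1<jD/n$ and $j\le n-\mu$. Therefore
\[
\mu<\frac{n(D+1)}{n+D}.
\]

Let $\tau\approx2.2143$ be the positive root of $\tau^3=4\tau+2$. Then
\[
3+\frac2\tau=1+\tau+\frac{\tau}{\tau+1}=R_1 .
\]
Take $n=\lfloor\tau D\rfloor\ge2D$. The first entry of~\eqref{eq:ratio} equals $R_1+2(\tau D-n)/(\tau n)<R_1+1/D$. The second is less than $1+\tau+\frac{\tau}{\tau+1}(1+1/D)<R_1+1/D$.

For $n=2D$, we get $\mu<D+1$, so $\mu\le D$ and~\eqref{eq:ratio} equals 4. Finally, for $n=2D+1$ and $D\ge6$, we get $\mu<(2D+1)(D+1)/(3D+1)\le D-1$, so both entries are below 4.
\end{proof}

\section{Lower Bound for Deterministic Algorithms}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. We fix $D\ge100$ and set
\[
c=3.734,\qquad L=c-1,\qquad \sigma=c-3 .
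\]

\subsection{Key Ideas}

The adversary issues requests at distance 1 from its own file. Each request is as far from everything seen so far as the triangle inequality permits. An algorithm \ALG{} may move to a point at distance 1 from all these requests. However, the graph contains many such points, so \ALG{} is still at distance 2 from the adversary. The adversary then steps away by $\sigma$. From now on, each request costs \ALG{} at least $3+\sigma=c$, until it travels about $2+\sigma$ to catch up. We call this a \emph{plain play}. The ratio of movement costs is $(c-1)/(c-3)$, which would equal $c$ for $c=2+\sqrt3$.

As observed in~\cite{BBM}, the obstacle to running such a strategy in a fixed graph is that \ALG{} may move to an old request, which lies halfway to the adversary. We let the adversary \emph{cancel} such a request, by deciding in hindsight that its file was at distance 3 from it. This costs the adversary $O(1)$, while the move costs \ALG{} $\Omega(D)$.

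To go beyond $2+\sqrt3$, we add a \emph{forking play}. In it, the adversary keeps two trajectories available and chooses between them after seeing how \ALG{} reacts.

\subsection{The Graph}

The input consists of \emph{sessions} of $N=D^2$ requests each. During a session, the adversary grows an edge-weighted tree. We call its nodes \emph{sites}, and write $\dist$ for the distance between sites or sets of sites in this tree. Each request comes with an \emph{action}. The action may add leaves to the tree, and it specifies a \emph{radius} and one or two sites, called the \emph{anchors} of the request.

The actions come from the plays defined in Sections~\ref{sec:plain} and~\ref{sec:fork}. A session opens with a plain play anchored at the root, and then forking and plain plays alternate.

A \emph{label} consists of an action, a number in $\{0,\dots,N\}$, and a bit. A \emph{script} is a sequence of $N$ labels whose actions follow this pattern of plays. In a script, the stages of the plays may have arbitrary positive lengths, and the choices between cases are arbitrary. There are finitely many scripts. A script \emph{cancels} its $i$-th request if one of its labels contains the number $i$.

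Let $A_t$ be the anchor set of the $t$-th request. We verify in Section~\ref{sec:fork} that every script has the following properties.
\begin{itemize}
\item[(S1)] All radii lie in $[0.7,1]$.
\item[(S2)] If $i<t\le t'$ and $u\in A_i$, then $\dist(u,A_t)\le\dist(u,A_{t'})$.
\end{itemize}

Our metric is the shortest-path metric of the following graph.
\begin{itemize}
\item There is a \emph{request vertex} $r_h$ for each nonempty prefix $h$ of a script.
\item Each script $H$ has its own copy $T_H$ of the tree it builds.
\item If $h$ is the prefix of $H$ of length $t$, then $r_h$ is joined to the copies of $A_t$ in $T_H$. These edges have length 3 if $H$ cancels its $t$-th request. Otherwise their length is the radius of that request.
\item Every two vertices are also joined by a \emph{long edge} of length 6.
\end{itemize}
For a prefix $h$, let $U(h)$ consist of the trees $T_H$ and the vertices $r_{h'}$, over all scripts $H$ and prefixes $h'$ that extend $h$ (including $h'=h$).

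The adversary writes a script label by label. Let $x$ denote the current position of \ALG{}. In each step, the adversary does the following.
\begin{enumerate}
\item If $x$ is a past request of this session that is not yet cancelled, it cancels this request. Otherwise it writes the number 0.
\item It chooses an action according to the current play.
\item It chooses the bit so that the new prefix $h$ satisfies $x\notin U(h)$, and it requests $r_h$.
\end{enumerate}
The last item is possible because the two values of the bit give disjoint sets $U(h)$. At the end of the session the script $H$ is known, and the adversary serves the session along a path in $T_H$.

\subsection{Measuring Progress}

Consider a past request $r$ of the session, with radius $\rho(r)$ and anchor set $A(r)$. Let $\ell(r)=3$ if $r$ has been cancelled, and $\ell(r)=\rho(r)$ otherwise. For a site or a set of sites $A$, define
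\begin{align*}
\text{the \emph{term} of $r$ at $A$:}&\quad d(x,r)+\ell(r)+\dist(A(r),A),\\
\text{the \emph{floor} of $r$ at $A$:}&\quad 2\rho(r)+\dist(A(r),A).
\end{align*}
If $x\ne r$, then $d(x,r)\ge\rho(r)$. If $x=r$, then $r$ has been cancelled. So whenever an action is being chosen, \emph{a term smaller than 3 belongs to an uncancelled request and is at least its floor}.

Let $G_A(x)$ be the minimum of 5 and all terms at $A$. This is a 1-Lipschitz function of $x$.

\begin{lemma}\label{lem:fresh}
Let $h$ be a prefix whose last request has anchor set $A$. Compute $G_A$ from the earlier requests of $h$ and the cancellations in $h$. Let $x\notin U(h)$, and let $r\in U(h)$ be a request vertex. Then $d(x,z)\ge G_A(x)$ for every copy $z$ of an anchor joined to $r$, and $d(x,r)\ge G_A(x)+\rho(r)$.
\end{lemma}

\begin{proof}
A path that uses a long edge has length at least $6\ge G_A(x)+\rho(r)$, so we may ignore long edges. The second claim then follows from the first.

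Consider a path from $x$ to $z$. Its last vertex outside $U(h)$ is an earlier request $r'$ of $h$. The next edge has length at least $\ell(r')$, and it leads to a copy of an anchor $u$ of $r'$ in some tree $T_H\subseteq U(h)$. The rest of the path stays in $U(h)$. It therefore follows $T_H$ at least until it meets an anchor of a request with index at least $|h|$. By (S2), this part has length at least $\dist(u,A)$. Hence the whole path is at least as long as the term of $r'$ at $A$.
\end{proof}

Let $M$ be the distance travelled by \ALG{} so far in the session, and let
\[
Y_A=M+G_A(x).
\]
While requests are being issued with anchor set $A$, the value $Y_A$ never decreases. Indeed, moves of \ALG{} and cancellations cannot decrease it, and by Lemma~\ref{lem:fresh} the term of a new request exceeds $G_A(x)$.

Suppose that a request $r$ with anchor set $A$ is issued when $Y_A\ge y$. By Lemma~\ref{lem:fresh}, \ALG{} pays at least $G_A(x)+\rho(r)$ for it. Since $M+d(x,r)$ never decreases, we also have
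\begin{equation}\label{eq:commit}
M+d(x,r)\ge y+\rho(r)\qquad\text{at all later times.}
\end{equation}

The \emph{nominal cost} of a request is what the adversary would pay for it without cancellations, namely its radius plus the tree distance from the adversary's site to the anchors. Consider a play in which the adversary moves from site $v$ to site $v'$, \ALG{} pays $S$ for serving requests, and the nominal costs add up to $S'$. The \emph{gain} of this play is
\[
\frac{S-c\,S'}{D}+\bigl(Y_{v'}\text{ at the end}\bigr)-\bigl(Y_v\text{ at the start}\bigr)-c\cdot\dist(v,v').
\]

\subsection{Plain Play}\label{sec:plain}

This play has a parameter $\delta\in[1.5,2]$. It starts at a site $v$ such that $G_v(x)<L$ and all floors at $v$ are at least $\delta$.

The adversary attaches a new site $o$ to $v$ by an edge of length $L-\delta$, and moves there. It then issues requests with anchor $o$ and radius 1 as long as $G_o(x)\ge L$. (In the opening play of a session, $o$ is simply the root.)

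\begin{lemma}\label{lem:plain}
The gain of a plain play is at least $P(\delta)=2-L(L-\delta)$. At its end, $G_o(x)<L$, its own requests have floor $2$ at $o$, and all earlier requests have floor at least $L$ at $o$.
\end{lemma}

\begin{proof}
The claims about floors are immediate, and they imply that at least one request is issued. Each request costs \ALG{} at least $L+1=c$ and has nominal cost 1.

Let $y$ be the initial value of $Y_v$. As $G_v(x)+L-\delta<5$, initially $Y_o=y+L-\delta$. At the end $G_o(x)<L$, so $G_o(x)$ is the term of a request of this play. By~\eqref{eq:commit}, $Y_o\ge y+L-\delta+2$ at that time. The gain is thus at least $L-\delta+2-c(L-\delta)=P(\delta)$.
\end{proof}

For $c=2+\sqrt3$ we would have $P(2)=0$. Repeating plain plays alone, with the summation of Section~\ref{sec:combine}, therefore already gives the lower bound $2+\sqrt3-O(1/D)$.

\subsection{Forking Play}\label{sec:fork}

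This play starts at the anchor $o$ of the preceding plain play. We set
\[
m=0.14,\qquad J=\sigma-m=0.594,\qquad f=1-J/2=0.703,\qquad \beta=\frac{2+2m}{L}\approx0.834 .
\]
The play adds up to four sites, which form two branches from $o$:
\[
y_2\;\overset{\sigma}{\text{------}}\;o\;\overset{m}{\text{------}}\;b\;\overset{J}{\text{------}}\;y_1\;\overset{2m}{\text{------}}\;y_3 .
\]
Each site is added when it first becomes an anchor. The play has up to four stages and ends in one of four cases.

\begin{description}
\item[Stage 1.] Issue requests with anchor $b$ and radius $f$. As soon as $G_b(x)<2+m$, end in \emph{Case~1}. If $G_b(x)\ge2+m$ still holds after $\lceil1.4D\rceil$ requests, go to Stage~2.

\item[Stage 2.] Issue requests with anchors $y_1,y_2$ and radius 1 as long as $G_{y_1}(x)\ge L$. If $G_{y_1}(x)$ is then the term of a Stage~2 request, end in \emph{Case~2}. Otherwise go to Stage~3.

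\item[Stage 3.] Issue requests with anchors $y_2,y_3$ and radius $\beta$ as long as $G_{y_2}(x)\ge2+2m$. Let $h$ be the prefix that ends with the first of them. If $G_{y_2}(x)$ is then the term of a Stage~3 request, or if $x\in U(h)$, end in \emph{Case~3}. Otherwise go to Stage~4.

\item[Stage 4.] Issue requests with anchor $y_3$ and radius $\beta$ as long as $G_{y_3}(x)\ge2+2m$. Then end in \emph{Case~4}.
\end{description}

In Cases 1 and 3, the adversary serves Stage~1 from $o$ and any later stages from $y_2$. In Cases 2 and 4, it serves Stage~1 from $b$, Stage~2 from $y_1$, and any later stages from $y_3$. The next plain play starts from
\[
(v,\delta)=(o,\,2-J+m),\quad (y_1,\,2),\quad (y_2,\,2\beta),\quad (y_3,\,2\beta)
\]
in Cases 1, 2, 3, 4, respectively. These values of $\delta$ are justified by the following lower bounds on floors.
\[
\begin{array}{l|ccccc}
\text{requests} & o & b & y_1 & y_2 & y_3\\\hline
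\text{before this play} & 2 & 2+m & L & L & L\\
\text{Stage 1} & 2-J+m & 2-J & 2 & 2+2m & 2+2m\\
\text{Stage 2} & & & 2 & 2 & 2+2m\\
\text{Stages 3 and 4} & & & & 2\beta & 2\beta
\end{array}
\]

Property (S1) is clear. For (S2), note that when the anchor set changes, each new anchor is a current anchor or a new leaf attached to one. The only exception occurs after Stage~1, when a new anchor may be attached to $o$ by an edge of length at least $\sigma>m$. Every earlier anchor other than $b$ reaches $b$ through $o$, so its distance to the anchor set does not decrease in this case either.

In every script, the only edges shorter than $2m$ are the edges $ob$, and no two of them are adjacent. This gives one more property.
\begin{itemize}
\item[(S3)] Let $r$ be a request of a plain play or of Stage~2, and suppose that $0<d(x,r)<1+2m$. In the first case, $x$ is a copy of the anchor $o$ of $r$ or of its neighbor $b$. In the second case, $x$ is a copy of $y_1$ or $y_2$, and $d(x,r)=1$.
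\end{itemize}

For the rest of this subsection, we shift $M$ by a constant so that $Y_o=0$ at the start of the play. Then $M>-L$. We have $Y_b\ge m$ throughout Stage~1, so by~\eqref{eq:commit},
\begin{equation}\label{eq:stage1}
M+d(x,r)\ge m+f\qquad\text{for every Stage 1 request }r.
\end{equation}
The next lemma shows that approaching these requests leaves \ALG{} badly placed against the branch that avoids $b$.

\begin{lemma}\label{lem:near}
Suppose that $d(x,r)<f+\sigma$ for some Stage~1 request $r$. Then $M>-J$, and for every request issued before Stage~2, its term at $o$ plus $M$ is at least $2-J+2m$.
\end{lemma}

\begin{proof}
By~\eqref{eq:stage1}, $M>m-\sigma=-J$. For a Stage~1 request, \eqref{eq:stage1} gives the bound $(m+f)+(f+m)=2-J+2m$. For an older request, the claim follows from $M>-J$ if its term is at least $2+2m$.

The remaining requests belong to the preceding plain play and have terms in $[2,2+2m)$. If there is one, then by (S3) $x$ is a copy of $o$ or $b$ in some tree $T_H$. A path from $x$ to $r$ through another request vertex has length at least $3f>f+\sigma$. Hence $r$ is joined to $T_H$ by an edge of length $f$, and $d(x,r)\le f+m$. Now~\eqref{eq:stage1} gives $M\ge0$, and the claim follows from $2\ge2-J+2m$.
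\end{proof}

\begin{lemma}\label{lem:fork}
A forking play and the plain play that follows it have positive total gain.
\end{lemma}

\begin{proof}
We first bound $Y_v$ at the final site $v$ in each case. In all cases $G_v(x)<L$ at the end, as the plain play requires.

\smallskip\noindent\emph{Case 1.}
By the table of floors, $G_b(x)<2+m$ is the term of a Stage~1 request $r$. This means that $d(x,r)<2+m-f=f+\sigma$. Lemma~\ref{lem:near} gives $Y_o\ge2-J+2m$. Also, $G_o(x)<2+2m<L$.

\smallskip\noindent\emph{Stage 2 and Case 2.}
Every term at $y_2$ is at least the corresponding term at $y_1$, so $G_{\{y_1,y_2\}}=G_{y_1}$. When the stage begins, $G_{y_1}(x)=\min\{5,G_b(x)+J\}\ge L$. Since $Y_b\ge m$ and $M+5>\sigma$, we get $Y_{y_1}\ge\sigma$. By~\eqref{eq:commit},
\begin{equation}\label{eq:stage2}
M+d(x,r)\ge\sigma+1\qquad\text{for every Stage 2 request }r.
\end{equation}
In Case~2, this yields $Y_{y_1}\ge2+\sigma$.

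\smallskip\noindent\emph{Stage 3.}
When this stage begins, $G_{y_1}(x)<L$ is the term of a Stage~1 request $r$, so $d(x,r)<L-f-J=f+\sigma$. By~\eqref{eq:stage1}, $Y_{y_1}\ge m+2f+J=2+m$, and hence $Y_{y_3}\ge2+3m$.

For requests issued before Stage~2, the term at $y_2$ exceeds the term at $o$ by $\sigma$. Lemma~\ref{lem:near} and~\eqref{eq:stage2} thus give $Y_{y_2}\ge\min\{2+3m,\,2+\sigma,\,5-J\}=2+3m$. So $Y_{\{y_2,y_3\}}\ge2+3m$ throughout the stage, and
\begin{equation}\label{eq:stage3}
M+d(x,r)\ge2+3m+\beta\qquad\text{for every Stage 3 request }r.
\end{equation}

The stage is not empty. Otherwise, by the table and (S3), some Stage~2 request would have term exactly 2. This term would be minimal at $y_1$, and we would be in Case~2. Moreover, $G_{y_2}(x)\ge2+2m$ implies $G_{y_3}(x)\ge2+2m$, because Stage~3 requests have equal terms at the two sites and all other floors at $y_3$ are at least $2+2m$.

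\smallskip\noindent\emph{Case 3.}
If Stage~3 ends with $G_{y_2}(x)$ being the term of a Stage~3 request, then~\eqref{eq:stage3} gives $Y_{y_2}\ge2+3m+2\beta$. Otherwise $G_{y_2}(x)$ is the term of a Stage~2 request. By (S3), $x$ is then a copy of $y_1$ or $y_2$ at distance 1 from that request, and $G_{y_2}(x)=2$.

Suppose that this happens and $x\in U(h)$. Then $x$ is within $2m$ of a copy of an anchor joined to $r_h$. Apply Lemma~\ref{lem:fresh} to the position that \ALG{} had when $r_h$ was issued. It gives $M\ge(2+3m)-2m$, and so $Y_{y_2}\ge4+m>2+3m+2\beta$.

\smallskip\noindent\emph{Stage 4 and Case 4.}
Stage~4 begins in the situation just described, but with $x\notin U(h)$. By~\eqref{eq:stage2}, $M\ge\sigma$. The vertex $x$ is a site, and all requests issued before Stage~3 have floor at least 2 at $\{y_2,y_3\}$. Lemma~\ref{lem:fresh}, applied to $h$ and $x$, therefore gives $d(x,r)\ge2+\beta$ for every Stage~3 request $r$. In particular, $G_{y_3}(x)\ge2+2m$ and $Y_{y_3}\ge2+\sigma$.

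From now on, $M+d(x,r)\ge2+\sigma+\beta$ holds for all requests of Stage~3, and by~\eqref{eq:commit} also for those of Stage~4. At the end, $G_{y_3}(x)$ is the term of one of these requests. Hence $Y_{y_3}\ge2+\sigma+2\beta$.

\smallskip\noindent\emph{Serving costs.}
A request of Stage~2 costs \ALG{} at least $L+1=c$. A request of Stage~3 or~4 costs it at least $2+2m+\beta=c\beta$. In both cases this is $c$ times the nominal cost.

A request of Stage~1 costs \ALG{} at least $2+m+f$. In Cases 2 and 4, its nominal cost is $f$, and there are at least $1.4D$ such requests. They contribute at least $1.4\,(2+m+f-cf)>0.305$ to the gain. In Cases 1 and 3, the nominal cost is $f+m$, and there are at most $1.41D$ such requests. They contribute at least $1.41\,(2+m+f-c(f+m))>-0.430$.

\smallskip
The following table collects all contributions, each rounded down.
\[
\begin{array}{c|c|rrrr|r}
\text{case} & v & \text{serving} & Y_v & -c\dist(o,v) & P(\delta) & \text{total}\\\hline
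1 & o   & -0.430 & 1.686 & 0      & -1.248 & 0.008\\
2 & y_1 &  0.305 & 2.734 & -2.741 & -0.007 & 0.291\\
3 & y_2 & -0.430 & 4.087 & -2.741 & -0.915 & 0.001\\
4 & y_3 &  0.305 & 4.401 & -3.787 & -0.915 & 0.004
\end{array}
\]
All four totals are positive.
\end{proof}

\subsection{Combining All Plays}\label{sec:combine}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider one session. Let $M$ now denote the total (unshifted) distance travelled by \ALG{} in it, and let $C$ be the cost of \ALG{}. Let $C'$ be the sum of the nominal costs and the cost of the adversary's moves in the tree.

We sum Lemma~\ref{lem:fork} over all completed pairs of a forking and a plain play. The values of $Y$ telescope; the first is nonnegative and the last is at most $M+5$. It remains to account for the opening play and the last, unfinished pair. (If a forking play is cut short, the adversary takes the branch through $b$.) In these parts the adversary travels $O(1)$, and all but $O(D)$ requests cost \ALG{} at least $c$ times their nominal cost, which is $O(1)$. Hence
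\[
C\ge c\cdot C'-O(D).
\]

The true cost of the adversary exceeds $C'$ for two reasons. First, it pays $O(D)$ to reach the root of $T_H$ along a long edge. Second, each cancellation costs it at most 3. \ALG{} visits every cancelled request, and distinct request vertices are more than 1 apart, so there are at most $M+1\le C/D+1$ cancellations. Altogether, the adversary pays at most
\[
\Bigl(\frac1c+\frac3D\Bigr)\,C+O(D).
\]
Every request costs \ALG{} at least 1, so $C\ge N=D^2$. The bound above is therefore $(1/c+O(1/D))\cdot C$.

This argument does not depend on where \ALG{} starts the session. The adversary can thus run arbitrarily many sessions in the same graph, which makes any additive constant negligible.
\end{proof}

\section{Conclusions}

For large files, the optimal deterministic competitive ratio lies between $3.734$ and $3.904$. Its exact value remains open.

Both arguments involve the same balance. With phases of length $\tau D$, \REP{} pays $3+2/\tau$ per unit of serving cost of \OPT{}, and about $1+\tau+\tau/(\tau+1)$ per unit of its movement cost. Without the last summand, which is due to stretching the phase, the two expressions would meet at $2+\sqrt3$, the value forced by plain plays. Theorem~\ref{thm:lower} shows that some loss beyond this value is unavoidable. A natural next question is how much of it can be saved by combining replay with the adaptive phase lengths of~\cite{BBM}.

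\end{document}
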